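\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathsf{X}}
\DeclareMathOperator{\tr}{tr}

\title{Expansion formulae for the cluster algebras $X_6$ and $X_7$\\ via line networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson's loop graph formula writes each cluster variable of a surface cluster algebra as a sum of monomials read off from a tagged arc. We extend the range of such formulae to $X_6$ and $X_7$, the two skew-symmetric mutation-finite types of rank at least three which come neither from a marked surface nor from a root system. Snake graphs are replaced by networks of lines in the hyperbolic plane. The formulae have no signs and hold for every cluster variable and every initial seed, with principal coefficients in type $X_6$ and trivial coefficients in type $X_7$.
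\end{abstract}

\tableofcontents

\section{Introduction}

In a cluster algebra from a marked surface, a Laurent expansion can be computed without performing a single mutation. One draws a tagged arc on top of the initial triangulation, builds a graph from the crossings, and sums over matchings. This method is due to Musiker, Schiffler and Williams \cite{MSW}. Wilson \cite{W} gave it a uniform shape, valid for all taggings, using good matchings of loop graphs. Pilaud, Reading and Schroll \cite{PRS} proved the poset form of his formula with no restriction on the surface, and there are now versions for quantum cluster algebras \cite{H} and for punctured orbifolds \cite{BKKOY}.

It is natural to ask for such formulae in every finite mutation type. By Felikson, Shapiro and Tumarkin \cite{FST}, a connected mutation-finite quiver with at least three vertices either comes from a surface, or is of finite, affine or elliptic type $E_6$, $E_7$ or $E_8$, or is of one of the two types $X_6$, $X_7$ found by Derksen and Owen \cite{DO}. The last two have no triangulation from which a loop graph could be built. Chekhov and Shapiro \cite{CS} showed that the cluster Poisson coordinates of type $X_7$, subject to one relation, parametrise the Teichm\"uller space of the closed surface of genus two; see also \cite{A,I} for the action of the mapping class and cluster modular groups. We know of no earlier formula which reads the expansions of the cluster variables of these two types off from curves.

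In this paper we give one. We work on the sphere with six cone points of angle $\pi$, the quotient of the genus two surface by its hyperelliptic involution. A seed is represented by a \emph{prism} drawn on this sphere, and a cluster variable by a closed curve or by a triple of arcs. The prism lifts to an arrangement of lines in the hyperbolic plane. Paths through these lines take the place of perfect matchings of snake graphs, and a short list of geometric rules assembles the paths into \emph{good trees}.

\medskip
\noindent\textbf{Main Theorem} (Theorem \ref{main}). \textit{Let $\mathcal{A}$ be a cluster algebra of type $X_6$ with principal coefficients, or of type $X_7$ with trivial coefficients. Let the initial seed be arbitrary, and let $\Pi$ be a prism representing it. Then every cluster variable of $\mathcal{A}$ is represented by a curve or a triple of arcs $\gamma$, and its Laurent expansion is
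\[
\sum_{P} x(P)\,y(P),
\]
where $P$ runs over the good trees of $\gamma$ with respect to $\Pi$. Each $x(P)y(P)$ is a Laurent monomial with coefficient one.}
\medskip

Together with \cite{W,PRS}, this gives a sign-free expansion in terms of curves for every type in the above classification except the nine of type $E$. The same rules expand all simple closed geodesics of the closed surface of genus two (Corollary \ref{genus2}).

The theorem falls short of the full statement one would like. We do not treat the types $E$, and in type $X_7$ we do not obtain principal coefficients; see Remark \ref{limits}. Positivity itself is known in all types \cite{LS,GHKK}, and broken lines \cite{GHKK} give a positive formula once the scattering diagram has been constructed. What is new here is an explicit rule whose only input is the position of $\gamma$ relative to $\Pi$.

The paper is organised as follows. Section \ref{prelim} sets up the dictionary between seeds and prisms. It is a version of the picture of \cite{CS} for cluster variables, which we prove for completeness and do not claim as new. Its two kinds of variables are modelled on the two kinds of cluster variables of the Grassmannian $\mathrm{Gr}(3,6)$ \cite{Scott}. Section \ref{networks} introduces line networks, whose path sums are in the spirit of Postnikov's boundary measurements \cite{Post}. Good trees are defined in Section \ref{trees}. The main result is stated and illustrated in Section \ref{formulae} and proved in Section \ref{proofs}. Section \ref{geodesics} deals with closed geodesics.

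\section{Preliminaries}\label{prelim}

\subsection{The cluster algebras $X_6$ and $X_7$}

We use the standard terminology of \cite{FZ}. Indices $i,j,k$ are taken in $\mathbb{Z}/3$. Let $\X$ be the quiver with seven vertices $z,a_i,b_i$ and arrows
\[
z\to a_i,\qquad a_i\rightrightarrows b_i,\qquad b_i\to z.
\]
Mutation at $z$ gives the quiver $\X'$ with vertices $c,a_i,b_i$ and arrows
\[
a_i\to c\to b_i,\qquad a_i\to b_i,\qquad b_i\to a_j\quad(i\neq j).
\]
The quivers mutation equivalent to $\X$ are of \textbf{\textit{type $X_7$}}. Those mutation equivalent to $\X\setminus\{b_3\}$ are of \textbf{\textit{type $X_6$}}. The kernel of the exchange matrix of $\X$ is spanned by the vector with entry $2$ at $z$ and $1$ elsewhere. For $\X'$ it is spanned by $(1,\dots,1)$. In both cases any six columns are linearly independent.

We need one general fact. For geometric coefficients, a cluster variable equals $\mathbf{x}^{\mathbf{g}}F(\hat y)$ times a Laurent monomial in the frozen variables. Here $\mathbf g$ and $F$ do not depend on the coefficients, and the exponent vector of $\hat y_j$ is the $j$th column of the extended exchange matrix. For principal coefficients the extra monomial is $1$ \cite[Corollary 6.3]{FZ}. The polynomial $F$ has constant term $1$ \cite[Theorem 1.7]{DWZ}.

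\subsection{The sphere with six cone points}

Let $V$ be the space of traceless real $2\times2$ matrices, with the form $\langle u,u'\rangle=-\tr(uu')$. The hyperbolic plane $\HH$ is one sheet of $\langle u,u\rangle=2$, and $\langle u,u'\rangle=2\cosh d(u,u')$ on $\HH$. The rotation by $\pi$ about $v\in\HH$ is conjugation by $v$, that is,
\[
r_v(u)=\langle v,u\rangle v-u.
\]
For $\lambda>0$ define a volume form on $V$ by $\det(u,u',u'')=\lambda\tr(uu'u'')$, and write $[u,u',u'']$ for its absolute value. We give $V^*$ the dual volume form, so that
\begin{equation}\label{binet}
\det(f_1,f_2,f_3)\det(u_1,u_2,u_3)=\det\big(f_i(u_j)\big).
\end{equation}

Let $\cO=\HH/\Gamma$ be a hyperbolic sphere with six cone points of angle $\pi$. A \textbf{\textit{decorated structure}} is a point of the Teichm\"uller space of $\cO$ together with a value of $\lambda$. The preimages in $\HH$ of the cone points are called \textbf{\textit{vertices}}. They correspond to the involutions of $\Gamma$.

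A \textbf{\textit{line}} is a geodesic of $\HH$ containing two vertices. The vertices on a line $n$ form an equally spaced sequence $v^t$, $t\in\mathbb{Z}$, and
\begin{equation}\label{rec}
v^{t-1}+v^{t+1}=\Lambda_n v^t,\qquad \Lambda_n:=\langle v^t,v^{t+1}\rangle.
\end{equation}
Hence the linear form $\det(v^t,v^{t+1},\cdot\,)$ does not depend on $t$. We identify $n$ with this form up to sign, and an \emph{orientation} of $n$ is a choice of the sign. A point $u$ is \textbf{\textit{beyond}} an oriented line $n$ if $n(u)<0$. For $f,g\in V^*$ we have
\begin{equation}\label{wronsk}
\det(n,f,g)=\pm\big(f(v^t)g(v^{t+1})-f(v^{t+1})g(v^t)\big).
\end{equation}

\begin{lem}\label{signs}
For vertices $w_1,w_2,w_3$, the sign ($+$, $-$ or $0$) of $\det(w_1,w_2,w_3)$ is the same for all decorated structures.
\end{lem}

\begin{proof}
The trace of $w_1w_2w_3$ vanishes exactly when $r_{w_1}r_{w_2}r_{w_3}$ is an involution of $\Gamma$. This condition does not depend on the structure, and Teichm\"uller space is connected.
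\end{proof}

\begin{defn}
A \textbf{\textit{curve}} is a simple closed curve $\gamma$ in $\cO$ with three cone points on each side. We set $x_\gamma:=2\lambda\cosh(\mathrm{length}(\gamma)/2)$, using the length of the geodesic representative.
\end{defn}

Join the three cone points on one side of $\gamma$ by an embedded path of two arcs inside that side. The path lifts to a path through vertices $w_1,w_2,w_3$, and $r_{w_1}r_{w_2}r_{w_3}$ represents $\gamma$. Therefore
\begin{equation}\label{curve}
x_\gamma=[w_1,w_2,w_3].
\end{equation}

\begin{defn}
A \textbf{\textit{pairing}} $N$ consists of three disjoint simple geodesic arcs which join the six cone points in pairs.
\end{defn}

Cutting $\cO$ along $N$ gives a pair of pants with geodesic boundary. The arcs of $N$ lift to disjoint lines, which contain all the vertices. Let $\Omega$ be a component of their complement, and orient its boundary lines to be positive on $\Omega$. The lifts of the seams cut $\Omega$ into right-angled hexagons, which are glued in the pattern of a tree. Two boundary lines are \textbf{\textit{adjacent}} if a seam joins them. The three boundary lines which meet a hexagon form a \textbf{\textit{frame}}.

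\begin{lem}\label{values}
Let $n$ be a boundary line of $\Omega$, let $\delta$ be the distance between its consecutive vertices, and let $f_s$, $s\in\mathbb{Z}$, be the boundary lines adjacent to $n$, in order. For a suitable numbering of the vertices of $n$ there are constants $C>0$ and $\tau$ such that
\[
f_s(v^t)=C\cosh\big(\tau+(s+t)\delta\big).
\]
Consequently $f_{s-1}+f_{s+1}-\Lambda_nf_s$ is a multiple of $n$, and $|\det(n,f_s,f_{s+1})|=C^2\sinh^2\delta$.
\end{lem}

\begin{proof}
The feet on $n$ of the seams are also spaced at distance $\delta$. Let $\sigma_s$ be the length of the seam from $n$ to $f_s$, and let $\delta_s$ be the spacing of the vertices on $f_s$. At the point of $n$ at distance $\rho$ from the foot of this seam, the value of $f_s$ is a fixed multiple of $\sinh\delta_s\sinh\sigma_s\cosh\rho$. By the sine law for right-angled hexagons \cite[Chapter 2]{Bu}, $\sinh\delta_s\sinh\sigma_s$ does not depend on $s$. The consequences follow from \eqref{rec} and \eqref{wronsk}.
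\end{proof}

It follows that all frames have the same determinant up to sign. We denote its absolute value by $z_N$.

\begin{lem}\label{simple}
Call an arc in $\overline\Omega$ between two distinct boundary lines \emph{simple} if it projects to a simple arc of the pair of pants.
\begin{enumerate}[label=(\roman*)]
\item Suppose a simple arc joins $f$ to $f'$ and separates two other boundary lines $g,n$ which are adjacent. Then $(f,g,n)$ and $(f',g,n)$ are frames.
\item Suppose three boundary lines are pairwise joined by simple arcs. Then either they form a frame, or they can be named $f,f',g$ so that $(f,g,n)$ and $(f',g,n)$ are frames for a fourth boundary line $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to homotopy with sliding endpoints, an essential simple arc in a pair of pants is a seam, or a loop which crosses one seam once. This gives (i), and shows that a simple arc separates at most one adjacent pair.

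For (ii), suppose that $f$ and $f'$ are not adjacent, and let $g,n$ be as in (i). We may assume that the third line $h$ lies on the same side of the arc as $g$. If $h\neq g$, then we may assume that $h$ lies on the far side of the seam joining $f'$ to $g$. But then the arc from $f$ to $h$ separates both pairs $\{g,n\}$ and $\{f',g\}$, which is impossible.
\end{proof}

\subsection{Cluster algebras from prisms}

\begin{defn}
A \textbf{\textit{prism}} $\Pi$ is an embedding in $\cO$ of the graph of the triangular prism, whose vertices are the cone points and whose edges are geodesic arcs. It cuts $\cO$ into two triangles and three quadrilaterals. The three edges which lie on no triangle form a pairing $M$.
\end{defn}

Lift a triangle of $\Pi$ to a triangle $v_1v_2v_3$, numbered anticlockwise. Let $m_i$ be the line through $v_i$ which covers an arc of $M$, oriented to be positive on the triangle. Then $(m_1,m_2,m_3)$ is a frame. Conversely, a pairing together with a choice of one vertex on each line of a frame determines a prism, since geodesic arcs in a pair of pants have minimal intersection. Define
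\[
a_i=m_{i+1}(v_i),\qquad b_i=m_{i+2}(v_i),\qquad c=[v_1,v_2,v_3],\qquad z=z_M.
\]
By \eqref{curve}, each of $a_i,b_i,c$ is of the form $x_\gamma$. By \eqref{binet},
\begin{equation}\label{zc}
zc=a_1a_2a_3+b_1b_2b_3.
\end{equation}

The \textbf{\textit{value}} of a corner of a lifted face is $[w,v,w']$, where $v$ is the vertex of the corner and $w,w'$ are its neighbours on the face. By Lemma \ref{values}, the corners of the quadrilateral on the side $v_iv_{i+1}$ have the values
\begin{equation}\label{corners}
b_{i+1},\quad a_i,\quad b_i,\quad a_{i+1},
\end{equation}
listed in cyclic order, starting with the corners at $v_i$ and $v_{i+1}$. The two triangles of $\Pi$ are surrounded by the same curve, so both have value $c$. By \eqref{corners}, starting from the other triangle only permutes the indices of the pairs $(a_i,b_i)$.

We attach two seeds to $\Pi$, namely $(z,a_i,b_i)$ with quiver $\X$, and $(c,a_i,b_i)$ with quiver $\X'$.

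\begin{prop}\label{model}
For each seed of a prism, its seven functions take every value in $\mathbb{R}_{>0}^7$ as the decorated structure varies. Any mutation of a seed of a prism is again a seed of a prism. In particular, every cluster variable of type $X_7$ is of the form $x_\gamma$ or $z_N$.
\end{prop}

\begin{proof}
Given positive $a_i,b_i,z$, define $\delta_i>0$ by $2\cosh\delta_i=(a_i^2+b_i^2+z)/(a_ib_i)$. There are unique $C_i>0$ and $\tau_i$ with $a_i=C_i\cosh\tau_i$ and $b_i=C_i\cosh(\tau_i+\delta_i)$, and they satisfy $C_i^2\sinh^2\delta_i=z$. Take the pair of pants with boundary lengths $2\delta_i$, fold each boundary circle at the two antipodal points prescribed by $\tau_i$, and choose $\lambda$ so that $z_M=z$. By Lemma \ref{values} this realises the given values. The claim for the other seed follows from \eqref{zc}.

Equation \eqref{zc} is the exchange relation between the two seeds of $\Pi$. Moving $v_i$ to a neighbouring vertex of $m_i$ replaces $(a_i,b_i)$ by $(b_i,(b_i^2+z)/a_i)$ or by $((a_i^2+z)/b_i,a_i)$, again by Lemma \ref{values}. These are the mutations of $\X$ at $a_i$ and at $b_i$.

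It remains to mutate $\X'$ at $a_1$, because the other cases follow by symmetry and by reversing the orientation of $\cO$. Name the cone points $1,2,3,1',2',3'$, so that $v_i$ covers $i$ and $M$ consists of the arcs $ii'$. Erase the edges $12$ and $1'3'$, and draw the diagonals $21'$ and $13'$ in the quadrilaterals $122'1'$ and $311'3'$. The result is a prism with anticlockwise triangle $1'2'2$ and pairing $\{1'1,\,2'3',\,23\}$. By \eqref{corners}, its seed has
\[
\tilde c=b_1,\qquad(\tilde a_1,\tilde a_2,\tilde a_3)=(c,b_3,b_2),\qquad(\tilde b_1,\tilde b_2,\tilde b_3)=(a_1^*,a_2,a_3).
\]
Here $a_1^*=[v_3,v_2,v_1']$, where $v_1v_2v_2'v_1'$ is the quadrilateral on the side $v_1v_2$. The rays from $v_2$ to $v_3,v_1,v_1',v_2'$ occur in this order within an angle less than $\pi$. The Pl\"ucker relation in $V/\mathbb{R}v_2$ therefore gives $a_1a_1^*=cb_1+b_2b_3$, which is the exchange relation. Mutating $\X'$ at $a_1$ yields $\X'$ with the labelling displayed above.
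\end{proof}

\section{Line networks}\label{networks}

\subsection{The arrangement of a prism}

Fix a prism $\Pi$. Its preimage in $\HH$ is invariant under every $r_v$, so it is a union of lines. We denote this set of lines by $\cL$. The lines covering $M$ are called \textbf{\textit{walls}}, and the others \textbf{\textit{chords}}. Walls are pairwise disjoint, and lines of $\cL$ meet only at vertices. Each vertex lies on one wall and two chords, which divide $\HH$ into six \textbf{\textit{sectors}}.

The faces of $\cL$ are convex. Each is a triangle bounded by three chords, or a quadrilateral bounded alternately by walls and chords. For a triangular face we use the notation $v_i,m_i,a_i,b_i$ of Section \ref{prelim}, after renumbering if necessary. We write $d_k$ for the side opposite $v_k$. When we discuss a face, its sides and its walls $m_i$ are oriented to be positive on it.

If $\ell,\ell'\in\cL$ meet at $v$, put $\theta(\ell,\ell')=[v,w,w']$, where $w\in\ell$ and $w'\in\ell'$ are neighbours of $v$. This equals $c$ for two chords, and is one of the $a_i,b_i$ otherwise. For all $u,u'\in V$,
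\begin{equation}\label{minor}
\ell(u)\ell'(u')-\ell'(u)\ell(u')=\pm\,\theta(\ell,\ell')\det(v,u,u').
\end{equation}

\begin{lem}\label{notriangle}
Two lines of $\cL$ which cross a wall at different vertices are disjoint. In particular, opposite sides of a quadrilateral face are disjoint lines, and $m_k$ is disjoint from $d_k$ for any triangular face.
\end{lem}

\begin{proof}
Otherwise the three lines bound a triangle which is tiled by faces. At least one of these faces is a quadrilateral, since one side is a wall. Assign the angle $\pi/3$ to each corner of each face. The total angle is then $2\pi$ at each interior vertex, and $\pi$ at each boundary vertex other than the three corners. If there are $q$ quadrilaterals, Euler's formula shows that the total angles at the three corners add up to $\pi-2\pi q/3$. Each of them is at least $\pi/3$, so $q=0$, a contradiction.
\end{proof}

We use three linear relations, each of which is verified by evaluating it at three non-collinear vertices of a face. First, let $\ell',\ell''$ bound a sector and let $\ell$ be the third line through its apex, all three being positive on the sector. Then
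\begin{equation}\label{relV}
\theta(\ell',\ell'')\,\ell=\theta(\ell,\ell'')\,\ell'+\theta(\ell,\ell')\,\ell''.
\end{equation}
Now let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. The quadrilateral on the side $v_iv_j$ is bounded by $m_i$, $m_j$, a chord $d$ through $v_i$ and $v_j$, and a chord $d'$. It satisfies
\begin{equation}\label{relQ}
a_ib_i\,m_i+a_jb_j\,m_j=a_jb_i\,d+a_ib_j\,d'.
\end{equation}
Finally, a triangular face satisfies
\begin{equation}\label{relT}
z\,d_k=a_ia_j\,m_i+b_ib_j\,m_j-a_ib_j\,m_k.
\end{equation}

From now on, a \textbf{\textit{monomial}} is a Laurent monomial in $a_i,b_i,c,z$, with coefficient one, in which $c$ and $z$ have non-negative exponents.

\subsection{The network of a vertex}

Let $w$ be a vertex and $F$ a face containing it. The \emph{distance} between two faces is the number of lines of $\cL$ which separate them. A line is \textbf{\textit{terminal}} if it is a side of $F$, or if $F$ is a triangle and the line is one of its three walls. For a terminal line $\ell$, the number $|\ell(w)|$ is $0$ or one of $a_i,b_i,c$.

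\begin{defn}\label{network}
Let $\ell\in\cL$ be non-terminal. Among the faces with a side on $\ell$, choose a face $G$ nearest to $F$. If possible, choose it so that $F$ is beyond a side of $G$ adjacent to $\ell$, and in that case let $G'$ be the face across such a side. We assign a relation to $\ell$ as follows.
\begin{enumerate}[label=(N\arabic*)]
\item If there is no $G'$, take the relation \eqref{relQ} of $G$.
\item If $G'$ is a quadrilateral, take the relation \eqref{relV} for the sector of $G'$ at the vertex where $G'$ meets $\ell$.
\item If $G'$ is a triangle, number it so that $\ell=m_1$. Take its relation \eqref{relT} with $k=3$ if $F$ is beyond $m_2$, with $k=2$ if $F$ is beyond $m_3$, and with $k=1$ otherwise.
\end{enumerate}
Orient all lines to be positive on $F$, and solve the relation for $\ell$. For each line $\ell'$ in the result, draw an arrow $\ell\to\ell'$ weighted by the coefficient of $\ell'$. The resulting weighted directed graph on $\cL$ is the \textbf{\textit{line network}} of $w$.

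A \textbf{\textit{good path}} for $(\ell,w)$ is a directed path from $\ell$ to a terminal line $\ell_0$ with $\ell_0(w)\neq0$. Its weight is $|\ell_0(w)|$ times the product of the weights of its arrows.
\end{defn}

\begin{prop}\label{paths}
The network is well defined, the weights of its arrows are monomials, and it has no infinite directed path. For every $\ell\in\cL$, the number $|\ell(w)|$ is the sum of the weights of the good paths for $(\ell,w)$.
\end{prop}

\begin{proof}
Let $h(\ell)$ be the distance from $F$ to $G$. By minimality, $G$ and $F$ lie on the same side of $\ell$. Since $G\neq F$, the face $F$ is beyond some other side of $G$.

In case (N1), $G$ must be a quadrilateral, and $F$ is beyond the side opposite $\ell$ and no other side. Thus \eqref{relQ} expresses $\ell$ with monomial coefficients. The opposite side has a smaller value of $h$. Each of the two remaining sides has $h\le h(\ell)$. If equality holds, then $G$ is a nearest face for that side, which is therefore terminal or falls under (N2) or (N3).

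In the other two cases, let $v$ be the vertex where $G'$ meets $\ell$. The three faces at $v$ on this side of $\ell$ are $G$, $G'$ and a face $G''$, which has a side on $\ell$. Since $G''$ is not nearer to $F$ than $G$, the face $F$ lies in the sector of $G'$ at $v$. In case (N2), the relation \eqref{relV} requires division only by some $a_i$ or $b_i$. It expresses $\ell$ through two sides of $G'$, and these have smaller $h$.

In case (N3), $G'\neq F$ because $\ell$ is not terminal, so $F$ is beyond $d_1$. It is beyond at most one wall. With all lines oriented positively on $G'$, the three possible relations read
\begin{align*}
a_1a_2\,m_1&=z\,d_3+b_1b_2\,(-m_2)+a_1b_2\,m_3,\\
b_3b_1\,m_1&=z\,d_2+a_3b_1\,m_2+a_3a_1\,(-m_3),\\
a_2b_3\,m_1&=z\,(-d_1)+a_2a_3\,m_2+b_2b_3\,m_3.
\end{align*}
In each case the forms on the right are positive on $F$. They are sides of $G'$ or of the quadrilateral across $d_1$, so they have smaller $h$.

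Hence there is no infinite directed path. The formula follows by evaluating the relations at $w$, where every form that is positive on $F$ is non-negative.
\end{proof}

\section{Good trees from curves and pairings}\label{trees}

We now give rules which rewrite the \textbf{\textit{symbols}} $[w_1,w_2,w_3]$, $\Lambda_n$ and $z_N$ as sums of products of simpler symbols, with monomial coefficients. For $\ell\in\cL$, the symbol $|\ell(w)|$ is expanded by Proposition \ref{paths}. For any other line $n$, we read $|n(w)|$ as $[v,v^+,w]$, where $v,v^+$ are consecutive vertices of $n$. Summands with a vanishing factor are discarded. Where a rule involves a choice, any choice may be made. We prove in Section \ref{proofs} that the choices exist and that the rules are true identities.

\subsection{Two basic expressions}

\begin{defn}
Two vertices $w,w'$ are \textbf{\textit{split}} at a vertex $v$ if there are distinct lines $\ell,\ell'\in\cL$ through $v$, one of which is a wall, such that $\ell(w)\ell(w')\le0\le\ell'(w)\ell'(w')$.
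\end{defn}

In this case \eqref{minor} gives
\begin{equation}\label{split}
[v,w,w']=\frac{|\ell(w)|\,|\ell'(w')|+|\ell'(w)|\,|\ell(w')|}{\theta(\ell,\ell')}.
\end{equation}
If $w,w'$ are not split at $v$, then the products $\ell(w)\ell(w')$ for the three lines through $v$ are all positive or all negative. So $w$ and $w'$ lie in the same open sector at $v$, or in opposite open sectors.

\begin{defn}\label{Ddef}
Let $\kappa_1,\kappa_2,\kappa_3$ be oriented lines and $w_1,w_2,w_3$ vertices, such that
\begin{equation}\label{pattern}
\kappa_i(w_i)\le0\le\kappa_i(w_j)\qquad(i\neq j).
\end{equation}
Suppose that $\kappa_1,\kappa_2$ are disjoint and that each is positive on the other. Put $t_{ij}=|\kappa_i(w_j)|$ and
\[
D(\kappa;w):=t_{12}t_{23}t_{31}+t_{13}t_{21}t_{32}+t_{11}t_{23}t_{32}+t_{22}t_{13}t_{31}+t_{33}E.
\]
Here $E:=t_{12}t_{21}$ if $t_{11}t_{22}=0$. Otherwise choose consecutive vertices $v,v^+$ of $\kappa_1$ such that the segments $vv^+$ and $w_1w_2$ meet, and put
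\[
E:=|\kappa_2(v)|\,[v^+,w_1,w_2]+|\kappa_2(v^+)|\,[v,w_1,w_2].
\]
\end{defn}

\subsection{Rules for triples of vertices}

Let $w_1,w_2,w_3$ be non-collinear vertices. We renumber them freely.
\begin{enumerate}[label=(T\arabic*)]
\item If $w_2,w_3$ are split at $w_1$, use \eqref{split}.
\item If (T1) does not apply, and $w_2,w_3$ lie in opposite open sectors at $w_1$, replace the symbol by $[w_1,w_2,r_{w_1}(w_3)]$.
\end{enumerate}
If neither rule applies for any numbering, choose a \textbf{\textit{centre}}. This is a face $F$ minimising the number of pairs $(\ell,i)$ such that $\ell\in\cL$ strictly separates $w_i$ from the interior of $F$.
\begin{enumerate}[label=(T\arabic*),resume]
\item If $F$ is a quadrilateral, choose three of its sides which satisfy \eqref{pattern}, with $\kappa_1$ opposite $\kappa_2$. Use $D(\kappa;w)/|\det(\kappa_1,\kappa_2,\kappa_3)|$.
\end{enumerate}
If $F$ is a triangle, number the points so that $w_k$ is beyond $d_k$. Say that $w_k$ \emph{crosses} a wall $m_i$ of $F$ if it is beyond $m_i$.
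\begin{enumerate}[label=(T\arabic*),resume]
\item Suppose that at least two walls are crossed, and none is crossed twice. Let $\kappa_1,\kappa_2$ be two crossed walls, and let $\kappa_3=d_k$, where $w_k$ is the point crossing neither of them. Order the points to match, and use $D(\kappa;w)/|\det(\kappa_1,\kappa_2,\kappa_3)|$.
\item If a wall $m_k$ is crossed twice, let $\ell$ be a wall of $F$ which is not crossed. If there is exactly one crossing in total, let $w_k$ be the point and $\ell$ the wall involved. In both cases use
\[
\frac{|\ell(w_1)|\,[v_k,w_2,w_3]+|\ell(w_2)|\,[v_k,w_3,w_1]+|\ell(w_3)|\,[v_k,w_1,w_2]}{\ell(v_k)},
\]
and expand the three brackets by \eqref{split} at $v_k$.
\item If no wall is crossed, define $e_k\in V$ by $m_k(e_k)=z$ and $m_i(e_k)=m_j(e_k)=0$. For $(i,j,k)$ cyclic, substitute
\begin{equation}\label{cone}
w_k=\frac{|m_j(w_k)|}{a_i}\,v_i+\frac{|m_i(w_k)|}{b_j}\,v_j+\frac{|d_k(w_k)|}{a_ib_j}\,e_k
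\end{equation}
and expand multilinearly. The non-zero terms are given by the following list and its cyclic shifts:
\begin{gather*}
[v_2,v_3,v_1]=[v_3,v_1,v_2]=c,\qquad [e_1,e_2,e_3]=z^2,\\
[e_1,v_3,v_1]=b_1b_3,\qquad [e_1,v_3,v_2]=a_2b_3,\qquad [e_1,v_1,v_2]=a_1a_2,\\
[e_1,e_2,v_1]=zb_1,\qquad [e_1,e_2,v_2]=za_2.
\end{gather*}
\end{enumerate}

\subsection{Rules for lines and pairings}

\begin{enumerate}[label=(L)]
\item Let $v^-,v,v^+$ be consecutive vertices of a line $n$. Choose a wall $\ell$ which bounds a quadrilateral at $v$, with $\ell(v)>0$ and $\ell(v^\pm)\ge0$. Replace $\Lambda_n$ by $\big(|\ell(v^-)|+|\ell(v^+)|\big)/\ell(v)$.
\end{enumerate}

If $N=M$, then $z_N$ is the monomial $z$. Let $N\neq M$ be a pairing, and let $\Omega$ be a component of the complement of its preimage. The closed half-planes cut off by the boundary lines of $\Omega$ are pairwise disjoint, and they contain all the vertices. We \textbf{\textit{colour}} each vertex by the boundary line whose half-plane contains it.

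Choose vertices $w_1,w_2,w_3$ of three different colours, such that each segment $w_iw_j$ projects to a simple arc of $\cO$, and such that $\theta:=[w_1,w_2,w_3]$ is one of the $a_i,b_i$. By Lemma \ref{simple}(ii) there are two cases.
\begin{enumerate}[label=(P\arabic*)]
\item The colours $\kappa_1,\kappa_2,\kappa_3$ form a frame. Replace $z_N$ by $D(\kappa;w)/\theta$.
\item The colours of $w_1,w_2,w_3$ are $f,f',g$, where $(f,g,n)$ and $(f',g,n)$ are frames. Put $S_{ij}(h)=|h(w_i)|\,|n(w_j)|+|h(w_j)|\,|n(w_i)|$, and replace $z_N$ by
\[
\frac{|g(w_1)|\big(\Lambda_nS_{23}(g)+S_{23}(f')\big)+|g(w_2)|\,S_{13}(f)+|g(w_3)|\,S_{12}(f)}{\theta}.
\]
\end{enumerate}

\subsection{Good trees}

Fix one of the two seeds of $\Pi$. Exactly one of $c,z$ is missing from its cluster. We regard the missing letter as one more symbol, whose rule is \eqref{zc}.

\begin{defn}
A \textbf{\textit{good tree}} for a symbol is obtained by choosing one summand in its rule, and then a good tree for each factor of that summand. For a symbol $|\ell(w)|$ with $\ell\in\cL$, the first choice is a good path. The \textbf{\textit{weight}} $x(P)$ of a good tree $P$ is the product of all the coefficients and path weights chosen, with the missing letter replaced as chosen. It is a Laurent monomial in the initial cluster.

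A good tree of a curve $\gamma$ is a good tree for the symbol \eqref{curve}. A good tree of a pairing $N$ is a good tree for $z_N$.
\end{defn}

All the rules refer only to the relative position of vertices and lines. By Lemma \ref{signs}, they do not depend on the decorated structure.

\section{Expansion formulae via good trees}\label{formulae}

By Proposition \ref{model}, each seed of type $X_7$ is a seed of a prism. A seed of type $X_6$ extends to a seed of type $X_7$ by adding one frozen variable $x_\ast$, namely the variable $b_3$ of $\X$. So seeds and cluster variables of type $X_6$ are also represented by prisms, curves and pairings.

\begin{defn}\label{ydef}
In type $X_7$ put $y(P)=1$. In type $X_6$, let $\hat y_1,\dots,\hat y_6$ be the Laurent monomials given by the columns of the $7\times6$ extended exchange matrix. They are multiplicatively independent. We will see that there is a unique good tree $P_-$ such that every good tree $P$ satisfies
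\[
x(P)=x(P_-)\,\hat y^{\,e(P)}\qquad\text{for some }e(P)\in\mathbb{Z}_{\ge0}^6.
\]
The \textbf{\textit{coefficient monomial}} of $P$ is $y(P)=y^{e(P)}$. Once it has been computed, we set $x_\ast=1$ in $x(P)$.
\end{defn}

\begin{thm}\label{main}
Let $\mathcal{A}$ be of type $X_6$ with principal coefficients, or of type $X_7$ with trivial coefficients. Let $\Pi$ be a prism representing an arbitrary initial seed, and let $\gamma$ be a curve or pairing representing a cluster variable $x$. Then $\gamma$ has finitely many good trees with respect to $\Pi$, and
\[
x=\sum_P x(P)\,y(P),
\]
where the sum is over all of them.
\end{thm}

\begin{rmk}\label{limits}
In type $X_6$, separation of additions \cite[Theorem 3.7]{FZ} gives the expansion for arbitrary coefficients. In type $X_7$ the exchange matrix has a kernel, spanned by the vector $\nu$ described in Section \ref{prelim}. The theorem then amounts to the principal expansion specialised at $y^\nu=1$, and we do not know how to assign the missing power of $y^\nu$ to a good tree. Note also that good trees are defined recursively. We do not claim that they are the matchings of a single strip of tiles, as they are for loop graphs.
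\end{rmk}

\begin{exmp}
Take the seed with quiver $\X'$, and let $w=r_{v_1}(v_2)$. The curve around the arc $33'$ and a path from it to the image of $w$ has $x_\gamma=|m_3(w)|$. Let $F$ be the image under $r_{v_1}$ of the quadrilateral on the side $v_1v_2$. Rule (N1) sends $m_3$ to $m_1$ and to the two chords of the quadrilateral on the side $v_3v_1$. Rule (N2) sends each of these chords to two sides of $F$. One of the five paths ends at a line through $w$, and the other four give
\[
x_\gamma=\frac{a_1b_1b_2}{a_3b_3}+\frac{a_1c}{a_3}+\frac{b_1b_2c}{a_2b_3}+\frac{b_1^2}{a_2}.
\]
This is the variable obtained by mutating at $a_2$, $a_3$ and $b_3$ in turn.
\end{exmp}

\begin{exmp}
For the same seed, let $N=\{11',\,23,\,2'3'\}$. The vertices $v_1,v_2,v_2'$ lie on the three lines of a frame of $N$, and $[v_1,v_2,v_2']=a_1$. All $t_{ii}$ vanish, so (P1) gives $a_1z_N=b_2b_3\,t_{31}+a_2a_3c$. Rule (N2) gives $t_{31}=(a_1c+a_2a_3)/b_1$. Hence
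\[
z_N=\frac{b_2b_3c}{b_1}+\frac{a_2a_3b_2b_3}{a_1b_1}+\frac{a_2a_3c}{a_1},
\]
which is the variable obtained by mutating at $a_1$ and then at $b_1$.
\end{exmp}

\section{Proof of Theorem \ref{main}}\label{proofs}

\subsection{The expression $D$}

The determinant of a matrix with the sign pattern \eqref{pattern} has exactly one negative term. The next lemma removes it.

\begin{lem}\label{Dlem}
In the situation of Definition \ref{Ddef}, we have $D(\kappa;w)=|\det(\kappa_1,\kappa_2,\kappa_3)|\,[w_1,w_2,w_3]$.
\end{lem}

\begin{proof}
Expanding $\det(\kappa_i(w_j))$ gives the first four terms of $D$, plus $t_{33}(t_{12}t_{21}-t_{11}t_{22})$. By \eqref{binet} it suffices to show that $E=t_{12}t_{21}-t_{11}t_{22}$. We may assume that $t_{11}t_{22}>0$. Then $w_2$ is beyond $\kappa_2$, so $t_{12}>0$. The vector
\begin{equation}\label{pvec}
p=t_{12}w_1+t_{11}w_2
\end{equation}
satisfies $\kappa_1(p)=0$, so it represents the point where the segment $w_1w_2$ meets $\kappa_1$. Thus $p=\alpha v+\beta v^+$ with $\alpha,\beta\ge0$. Computing $[p,v^+,w_1]$ from the two expressions for $p$ gives $\alpha t_{11}=t_{11}[w_2,v^+,w_1]$. Hence $\alpha=[v^+,w_1,w_2]$, and similarly $\beta=[v,w_1,w_2]$. Since $\kappa_2$ is positive on $\kappa_1$, we obtain
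\[
t_{12}t_{21}-t_{11}t_{22}=\kappa_2(p)=\alpha\,|\kappa_2(v)|+\beta\,|\kappa_2(v^+)|=E.\qedhere
\]
\end{proof}

\subsection{Triples of vertices}

\begin{lem}\label{centre}
Suppose that neither (T1) nor (T2) applies, and let $F$ be a centre. Then $F$ has three distinct sides $\kappa_1,\kappa_2,\kappa_3$ which satisfy \eqref{pattern}. If $F$ is a triangle, then $\kappa_i(w_i)<0$ for all $i$.
\end{lem}

\begin{proof}
At each $w_i$, the other two points lie in the same open sector. At most one of the three points is beyond any given side of $F$, since otherwise the face across that side would be a better centre.

If $w_i$ is not a vertex of $F$, it is beyond some side, which we take as $\kappa_i$. If $w_i$ is a vertex of $F$, the other two points lie in the open sector of $F$ at $w_i$, because otherwise both would be beyond one side. We then take $\kappa_i$ to be a side through $w_i$, and it is strictly positive on the other two points. In either case \eqref{pattern} holds, and the three sides are distinct. The second case cannot occur for a triangle, since both of the other points would be beyond the side opposite $w_i$.
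\end{proof}

\begin{prop}\label{triples}
One of the rules (T1)--(T6) applies to each non-collinear triple. Each rule is an identity with monomial coefficients, and repeated application of the rules terminates.
\end{prop}

\begin{proof}
We first check the rules. Rule (T1) is \eqref{split}, whose denominator is some $a_i$ or $b_i$. Rule (T2) holds because $r_{w_1}$ acts as $-1$ on $V/\mathbb{R}w_1$.

In (T3), take the sides given by Lemma \ref{centre}. Two of them are opposite, and these are disjoint by Lemma \ref{notriangle}. By \eqref{minor}, $|\det(\kappa_1,\kappa_2,\kappa_3)|=\theta(\kappa_1,\kappa_3)\theta(\kappa_2,\kappa_3)$, which is a product of two of the $a_i,b_i$. Now apply Lemma \ref{Dlem}.

Let $F$ be a triangle. By Lemma \ref{centre} we have $d_k(w_k)<0\le d_k(w_i)$ for $i\neq k$. By Lemma \ref{notriangle}, $m_k(w_k)>0$. Each point crosses at most one wall, because walls are disjoint. Therefore the cases (T4)--(T6) are exhaustive.

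In (T4) the pattern \eqref{pattern} holds. By \eqref{relT} and $|\det(m_1,m_2,m_3)|=z$, the determinant of two walls and a side of $F$ is a product of two of the $a_i,b_i$, up to sign. So Lemma \ref{Dlem} applies again.

In (T5), suppose first that $m_k$ is crossed twice. It is crossed by $w_i$ and $w_j$, where $\{i,j,k\}=\{1,2,3\}$, and $w_k$ crosses at most one other wall. So $\ell$ exists. In both cases of (T5) we have $\ell\neq m_k$, so $\ell(v_k)$ is $a_k$ or $b_k$. Use $(d_i,d_j)$ as coordinates on $V/\mathbb{R}v_k$, and let $\omega=\pm\det(v_k,\cdot\,,\cdot\,)$ be positively oriented in these coordinates. The points $w_j,w_k,w_i$ lie in the closed fourth, first and second quadrants respectively. Hence $\omega(w_j,w_k)\ge0$ and $\omega(w_k,w_i)\ge0$. Cramer's rule gives
\[
\pm\det(w_j,w_k,w_i)\,\ell(v_k)=\omega(w_k,w_i)\,\ell(w_j)-\omega(w_j,w_i)\,\ell(w_k)+\omega(w_j,w_k)\,\ell(w_i).
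\]
We have $\ell(w_i),\ell(w_j)\ge0$, and by \eqref{relV} the form $m_k$ is a positive combination of $d_i$ and $d_j$.
\begin{itemize}
\item If $m_k$ is crossed twice, then $w_i$ and $w_j$ lie in the half-plane $m_k<0$. So $\omega(w_j,w_i)\le0$, while $\ell(w_k)\ge0$.
\item If there is only one crossing, then $w_i$ and $w_j$ lie in the half-plane $m_k\ge0$. So $\omega(w_j,w_i)\ge0$, while $\ell(w_k)<0$.
\end{itemize}
Either way all three terms are non-negative, which proves the formula. In the second case, each pair of points is split at $v_k$ by the wall $m_k$, on which their signs weakly agree, and one of $d_i,d_j$, on which they weakly differ. The same holds for the pair $w_i,w_j$ in the first case. The other two pairs in the first case differ on $m_k$ and weakly agree on one of $d_i,d_j$, so they are split as well.

In (T6), equation \eqref{cone} follows by applying $m_1,m_2,m_3$ and using \eqref{relT}. By \eqref{binet}, the determinant of three vectors $u_1,u_2,u_3$ is $\det(m_i(u_j))/z$, up to a fixed sign. In the coordinates $(m_1,m_2,m_3)$ we have
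\[
v_1=(0,a_1,b_1),\qquad v_2=(b_2,0,a_2),\qquad v_3=(a_3,b_3,0).
\]
With \eqref{zc}, this gives the listed values, all with the same sign. Every other term of the expansion has a repeated vector.

It remains to prove termination. Let $s(w_1,w_2,w_3)$ be the number of lines of $\cL$ which strictly separate two of the three points. New triples appear only in (T2) and in the term $t_{33}E$ of (T3) and (T4). We show that they have smaller $s$.

In (T2), let $A$ and $A'$ be the sets of lines which strictly separate $w_1$ from $w_2$ and from $w_3$ respectively. A line in $A\cap A'$ would meet two opposite open sectors at $w_1$. It would then cross all three lines through $w_1$, contrary to Lemma \ref{notriangle}. These three lines separate $w_2$ from $w_3$, so $s\ge|A|+|A'|+3$. In the new triple no line through $w_1$ separates the other two points, so the new value of $s$ is at most $|A|+|A'|$.

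In (T3) and (T4), new triples occur only when $t_{11}t_{22}t_{33}>0$. They are $(v,w_1,w_2)$ and $(v^+,w_1,w_2)$. Let $\ell\in\cL$ be positive at $v$ or at $v^+$, and negative at one of $w_1,w_2$. No line of $\cL$ crosses the open edge $vv^+$, so $\ell(p)\ge0$ for the vector $p$ of \eqref{pvec}. Both coefficients in \eqref{pvec} are positive, so $\ell$ strictly separates $w_1$ from $w_2$. Thus the new value of $s$ is at most the number of lines which strictly separate $w_1$ from $w_2$.

The line $\kappa_3$ is not one of these. It does strictly separate $w_3$ from $w_1$ or from $w_2$, because $t_{33}>0$ and because $w_1,w_2$ do not both lie on $\kappa_3$; if they did, (T1) would apply. Hence $s$ decreases.
\end{proof}

\subsection{Lines and pairings}

\begin{prop}\label{pairings}
The choices required in (L), (P1) and (P2) can be made, and these rules are identities with monomial coefficients.
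\end{prop}

\begin{proof}
Each of the four quadrilaterals at $v$ is bounded by one wall which does not contain $v$. The half-planes beyond these four walls are pairwise disjoint, so at most two of them contain $v^+$ or $v^-$. Thus the wall $\ell$ in (L) exists, and $\ell(v)$ is one of the $a_i,b_i$. The identity follows by applying $\ell$ to \eqref{rec}.

Now let $N\neq M$. Triangulate $\HH$ by adding one diagonal to each quadrilateral face. Some edge has endpoints of two different colours $f,g$. There are only finitely many edges with these two colours, because the edges have bounded length and the lines $f,g$ are at positive distance. These edges cross the strip between $f$ and $g$ in a linear order. The triangle on the far side of the last one has a vertex of a third colour. If this triangle is half of a quadrilateral, its vertices are as required.

Otherwise it is a triangular face $v_1v_2v_3$, with distinct colours $n_1,n_2,n_3$. Suppose that one of its walls $m_j$ carries more than one colour. Then $m_j$ has consecutive vertices $w,w^+$ such that $w$ has colour $n_j$ and $w^+$ does not. One of the two vertices $v_i$ with $i\neq j$ differs in colour from both. We have $[v_i,w,w^+]=m_j(v_i)\in\{a_i,b_i\}$. The segment $ww^+$ covers an arc of $M$. The segments $v_iw$ and $v_iw^+$ join adjacent walls, so they project to geodesic arcs homotopic to a seam of the pair of pants of $M$, and these are simple. Hence $v_i,w,w^+$ are as required.

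We claim that the remaining case, in which each $m_j$ has the single colour $n_j$, does not occur. In that case $m_j$ lies in the closed half-plane cut off by $n_j$. Suppose that $n_1\neq m_1$. Then $n_1$ is disjoint from $m_1,m_2,m_3$ and separates $m_1$ from $m_2$. So it passes through the region bounded by walls which contains the face. That region contains no vertices, so $n_1$ meets it in a simple arc joining two walls. By Lemma \ref{simple}(i), applied to $M$, one of these walls is $m_3$. This is a contradiction. Hence $n_j=m_j$ for all $j$, and $N=M$, which was excluded.

Rule (P1) is Lemma \ref{Dlem}, since $z_N=|\det(\kappa_1,\kappa_2,\kappa_3)|$. For (P2), note that $n$ is positive at $w_1,w_2,w_3$. Put
\[
\mu_{ij}(h)=h(w_j)n(w_i)-h(w_i)n(w_j),
\]
so that $\mu_{ij}(h)=S_{ij}(h)$ whenever $h(w_i)\le0\le h(w_j)$. Consider the matrix with rows $f,g,n$ and columns $w_1,w_3,w_2$. By \eqref{binet}, expanding its determinant along the row $g$ gives
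\[
\pm\,\theta z_N=g(w_1)\,\mu_{32}(f)+g(w_2)\,\mu_{13}(f)-g(w_3)\,\mu_{12}(f).
\]
Here $g(w_1),g(w_2)>0\ge g(w_3)$, and $\mu_{1j}(f)=S_{1j}(f)$ for $j=2,3$. The lines $f,g,f'$ are consecutive among those adjacent to $n$. By Lemma \ref{values}, $f$ is congruent to $\Lambda_ng-f'$ modulo $n$. Therefore
\[
\mu_{32}(f)=\Lambda_n\,\mu_{32}(g)+\mu_{23}(f')=\Lambda_nS_{23}(g)+S_{23}(f'),
\]
which proves (P2).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{paths}, \ref{triples} and \ref{pairings}, every symbol has finitely many good trees, and its value is the sum of their weights. By Lemma \ref{signs}, the same good trees serve for all decorated structures. By Proposition \ref{model}, the initial cluster takes all values in $\mathbb{R}_{>0}^7$, and the cluster variable $x$ evaluates to $x_\gamma$ or $z_N$. Thus $x=\sum_Px(P)$ is an identity of Laurent polynomials. This proves the theorem in type $X_7$.

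In type $X_6$, the same identity holds in the cluster algebra with the single frozen variable $x_\ast$. There we also have $x=x_\ast^{\,r}\,\mathbf{x}^{\mathbf g}F(\hat y)$ for some integer $r$. The $\hat y_j$ are multiplicatively independent, and there is no cancellation in $\sum_Px(P)$. Hence each weight has the form $x(P)=x_\ast^{\,r}\,\mathbf{x}^{\mathbf g}\hat y^{\,e(P)}$ for a unique $e(P)\in\mathbb{Z}^6_{\ge0}$, and
\[
F(y)=\sum_Py^{e(P)}.
\]
Since $F$ has constant term $1$, exactly one good tree has $e(P)=0$. This is the tree $P_-$ of Definition \ref{ydef}. With principal coefficients, $\hat y_j$ is replaced by $y_j\,\hat y_j|_{x_\ast=1}$, and $\mathbf{x}^{\mathbf g}F(\hat y)$ becomes $\sum_Px(P)|_{x_\ast=1}\,y^{e(P)}$, as required.
\end{proof}

\section{Closed geodesics in genus two}\label{geodesics}

Band graphs \cite{MSW2} expand the trace of a closed curve, provided the surface has a marked point. Good trees do the same for simple curves on the closed surface of genus two, which has none. Chekhov and Shapiro \cite[Theorem 7.1]{CS} found that geodesic functions are positive Laurent polynomials in their coordinates. The following corollary gives a rule for the terms.

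\begin{cor}\label{genus2}
Let $\Sigma$ be a closed hyperbolic surface of genus two, and let $\cO$ be its quotient by the hyperelliptic involution. Take $\lambda=1$ and fix a seed of a prism on $\cO$. Let $\alpha$ be a simple closed geodesic of $\Sigma$, of length $l$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ is non-separating, then $2\cosh(l/2)=\sum_Px(P)$, summed over the good trees for $\Lambda_n$, where $n$ is a lift of $\alpha$ to $\HH$.
\item If $\alpha$ is separating, then $2\cosh(l/4)=\sum_Px(P)$, summed over the good trees of the image of $\alpha$ in $\cO$.
\end{enumerate}
\end{cor}

\begin{proof}
By Haas and Susskind \cite{HS}, the hyperelliptic involution preserves every simple closed geodesic of $\Sigma$. A non-separating one passes through exactly two Weierstrass points. It therefore lifts to a line $n$ whose vertices are spaced at distance $l/2$, and $\Lambda_n=2\cosh(l/2)$. A separating one is a double cover of a curve $\gamma$ of length $l/2$, and $x_\gamma=2\cosh(l/4)$. Now apply Propositions \ref{paths}, \ref{triples} and \ref{pairings}.
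\end{proof}

\end{document}
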